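\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\def\ad{\operatorname{ad}}
\def\Span{\operatorname{Span}}
\def\a{\mathfrak a}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\hp{{\mathfrak h}^{\perp}}
\def\m{\mathfrak m}
\def\q{\mathfrak q}
\def\z{\mathfrak z}
\def\V{\mathcal V}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\<{\langle}
\def\>{\rangle}
\def\al{\alpha}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Totally geodesic subalgebras of graded filiform algebras]{Central Ideals and Totally Geodesic Subalgebras of Graded Filiform Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp bounds of Cairns, Hini\'c Gali\'c and Nikolayevsky for the dimension of a totally geodesic subalgebra of an $\N$-graded filiform Lie algebra.
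\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a finite-dimensional real Lie algebra with an inner product, let $\h$ be a subalgebra, and let $\pi:\g\to\h$ be the orthogonal projection. The subgroup corresponding to $\h$ is totally geodesic for the left-invariant metric exactly when
\begin{equation}\label{E:tg}
\<[X,Y],Z\>+\<[X,Z],Y\>=0\qquad (X\in\hp,\ Y,Z\in\h),
\end{equation}
that is, when $\pi\circ\ad(X)$ is skew-symmetric on $\h$ for every $X\in\hp$. In that case $\h$ itself is called \emph{totally geodesic}.

Kerr and Payne \cite{KP} proved that a proper totally geodesic subalgebra of the standard filiform algebra, with its standard inner product, has at most half the dimension of the algebra. Cairns, Hini\'c Gali\'c and Nikolayevsky \cite{CHGN1} found that other inner products allow codimension two. In \cite{CHGN2} they obtained the exact bound for every algebra in the following class.

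\begin{Definition}
A Lie algebra of dimension $n$ is \emph{$\N$-graded filiform} if it has a basis $X_1,\dots,X_n$ with $[X_i,X_j]=c_{ij}X_{i+j}$, where $c_{1j}=1$ for $1<j<n$, and $c_{ij}=0$ for $i+j>n$.
\end{Definition}

Our aim is a simpler proof of their theorem.

\begin{theorem}[\cite{CHGN2}]\label{T:main}
Let $\g$ be an $\N$-graded filiform Lie algebra of dimension $n\ge3$, and let $\h$ be a proper subalgebra that is totally geodesic for some inner product.
\begin{enumerate}[\rm (a)]
\item If $\g$ is defined by the relations $[X_1,X_i]=X_{i+1}$, $1<i<n$, then $\dim\h\le n-2$.
\item If $n=2k+1$ with $k\ge3$, and $\g$ is defined by the relations in {\rm(a)} together with $[X_l,X_{n-l}]=(-1)^{l+1}X_n$, $2\le l\le k$, then $\dim\h\le n-4$.
\item If $\g$ is isomorphic to none of these algebras, then $\dim\h\le\lfloor n/2\rfloor$.
\end{enumerate}
For every $\g$, equality holds for a suitable inner product and a suitable $\h$.
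\end{theorem}

The restriction $k\ge3$ comes from the classification recalled below; for $k=2$ the relations in (b) give an algebra that belongs to (c).

The proof in \cite{CHGN2} has three long parts, and we replace each of them. The exceptional algebras of dimensions $7$ to $11$ are treated there one dimension at a time, with many subcases. Here they are treated together, by showing that the centre of the ideal $\Span(X_2,\dots,X_n)$ nearly always splits along $\h\oplus\hp$, which permits an induction. The explicit calculation of kernels for the family $\m_{0,3}$ is replaced by the fact that a determinant has a complex zero, a standard device in the theory of pencils of forms. Finally, the matrix construction of the extremal example in (b) is replaced by division of polynomials with remainder.

Several ingredients are due to the authors of \cite{CHGN1,CHGN2}. Part (a) was first proved in \cite{CHGN1}, and Lemma~\ref{L:basic} is essentially contained in these two papers. From \cite{CHGN2} we also take the first half of the proof of Theorem~\ref{T:m2}, the use of the skew forms attached to central vectors, and the idea of using a power series square root in (b). All of this is proved again below. The only substantial result we quote is Millionshchikov's classification \cite{Mil}, on which \cite{CHGN2} also rests.

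Section~\ref{S:back} states the classification and Section~\ref{S:prel} contains the general lemmas. These are applied to the infinite sequences in Section~\ref{S:table1} and to the exceptional algebras in Section~\ref{S:table2}.

\section{Background}\label{S:back}

An $\N$-graded filiform algebra is determined by the constants $c_{ij}$ with $2\le i<j$ and $i+j\le n$. The Jacobi identity for $X_1,X_i,X_j$ reads
\begin{equation}\label{E:jac}
c_{ij}=c_{i+1,j}+c_{i,j+1}\qquad(i,j\ge2,\ i+j<n).
\end{equation}

\begin{theorem}[\cite{Mil}]\label{T:Mil}
Every real $\N$-graded filiform Lie algebra of dimension $n\ge3$ is isomorphic to an algebra in Table~\ref{Table:1}, or to an algebra $\g_{n,\al}$ with $7\le n\le11$. The constants of $\g_{n,\al}$ are those in Table~\ref{Table:2} with $i+j\le n$, and $\al$ is any real number for which they are defined.
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
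\begin{tabular}{l|l}\hline
algebra & constants $c_{ij}$, $2\le i<j$, $i+j\le n$ (all others vanish)\\ \hline
$\m_0(n)$, $n\ge3$ & none\\
$\m_2(n)$, $n\ge5$ & $c_{2j}=1$\\
$\V_n$, $n\ge12$ & $c_{ij}=(j-i)\,(i-2)!\,(j-2)!/(i+j-2)!$\\
$\m_{0,1}(2k+1)$, $k\ge3$ & $c_{i,2k+1-i}=(-1)^{i+1}$\\
$\m_{0,2}(2k+2)$, $k\ge3$ & as for $\m_{0,1}$, and $c_{i,2k+2-i}=(-1)^{i+1}(k+1-i)$\\
$\m_{0,3}(2k+3)$, $k\ge3$ & as for $\m_{0,2}$, and $c_{i,2k+3-i}=\frac{(-1)^{i}}2(i-2)(2k+1-i)$\\ \hline
\end{tabular}
\medskip
\caption{The infinite sequences. The usual basis of $\V_n$ has been rescaled so that $c_{1j}=1$.}\label{Table:1}
\end{table}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|l}\hline
$i+j$ & constants, with $\beta=2\al+5$ and $\gamma=2(\al+1)(\al+3)$\\ \hline
$5,6$ & $c_{23}=c_{24}=\al+2$\\
$7$ & $c_{25}=\al+1$,\quad $c_{34}=1$\\
$8$ & $c_{26}=\al$,\quad $c_{35}=1$\\
$9$ & $c_{27}=\frac{(2\al-1)(\al+2)}\beta$,\quad $c_{36}=\frac{2(\al+1)}\beta$,\quad $c_{45}=\frac3\beta$\\
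$10$ & $c_{28}=\frac{(2\al-1)(\al+1)}\beta$,\quad $c_{37}=\frac{2\al-1}\beta$,\quad $c_{46}=\frac3\beta$\\
$11$ & $c_{29}=\frac{2\al^3+2\al^2+3}\gamma$,\quad $c_{38}=\frac{4\al^3+8\al^2-8\al-21}{\beta\gamma}$,\\
 & $c_{47}=\frac{3(2\al^2+4\al+5)}{\beta\gamma}$,\quad $c_{56}=\frac{3(4\al+1)}{\beta\gamma}$\\ \hline
\end{tabular}
\medskip
\caption{The exceptional algebras $\g_{n,\al}$.}\label{Table:2}
\end{table}

Parts (a) and (b) of Theorem~\ref{T:main} concern $\m_0(n)$ and $\m_{0,1}(2k+1)$. As noted in \cite{CHGN2}, the tables overlap: $\g_{7,-2}=\m_{0,1}(7)$, $\g_{8,-2}=\m_{0,2}(8)$ and $\g_{9,-2}=\m_{0,3}(9)$. We also use the symbols $\m_2(n)$ and $\V_n$ for smaller $n$; when $n=3,4$, both mean $\m_0(n)$.

A \emph{gap of degree $m$} is a pair $\{i,j\}$ with $2\le i<j$, $i+j=m\le n$ and $c_{ij}=0$. The gaps of $\g_{n,\al}$ are the pairs of sum at most $n$ in the following list, where $ij$ stands for $\{i,j\}$:
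\begin{equation}\label{E:gaps}
\begin{array}{c|c|c|c|c|c|c|c}
\al & -2 & -1 & 0 & 1/2 & -1/4 & \al_1 & \al_2\\ \hline
\text{gaps} & 23,\,24,\,27 & 25,\,36,\,28 & 26 & 27,\,28,\,37 & 56 & 29 & 38
\end{array}
\end{equation}
Here $\al_1\in(-2,-1)$ and $\al_2\in(1,2)$ are the unique real zeros of $c_{29}$ and $c_{38}$. For all other $\al$ there are no gaps.

\section{Preliminaries}\label{S:prel}

Call a Lie algebra \emph{half-bounded} if, for every inner product, its proper totally geodesic subalgebras have at most half its dimension.

\begin{remark}\label{R:even}
The bound in Theorem~\ref{T:main}(c) is attained by the following example, which goes back to \cite{KP}. Make $X_1,\dots,X_n$ orthonormal and let $\h$ be spanned by the $X_i$ with $i$ even. Then $[\hp,\h]\subset\hp$, so \eqref{E:tg} holds. To prove (c), it therefore suffices to show that the algebras concerned are half-bounded.
\end{remark}

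From now on $\g$ is $\N$-graded filiform of dimension $n$, with an arbitrary inner product, and $\h$ is a proper totally geodesic subalgebra with centre $\z(\h)$. In proving upper bounds we may and do assume that $\dim\h\ge2$.

Put $\g_j=\Span(X_j,\dots,X_n)$ and $\g(j)=\g/\g_{j+1}$. The vectors of $\g_j\setminus\g_{j+1}$ have \emph{degree} $j$. If $c_{ij}\ne0$, the bracket of vectors of degrees $i$ and $j$ has degree exactly $i+j$. Let $D$ be the set of degrees of the nonzero vectors of $\h$, so that $|D|=\dim\h$. An ideal $\a$ \emph{splits} if $\a=(\a\cap\h)\oplus(\a\cap\hp)$, or equivalently if $\pi(\a)\subset\a$.

\begin{lemma}\label{L:basic}
{\ }
\begin{enumerate}[\rm (a)]
\item If $X$ commutes with $\h$, then $\pi X\in\z(\h)$. Some nonzero vector of $\hp$ commutes with $\h$.
\item $\h\subset\g_2$ and $\g_{n-1}\not\subset\h$.
\item If $\g_j$ splits, $j\ge2$, then the image of $\h$ in $\g(j-1)$ is a proper subalgebra that is totally geodesic for some inner product.
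\item Let $5\le m\le n$ and $m\notin D$, and let $z$ be the number of gaps of degree $m$. Then $|D\cap[1,m]|\le\lfloor m/2\rfloor+z$. If equality holds, then $D$ contains $m-1$ and both members of each of these gaps.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $X$ normalises $\h$, then so does $X'=X-\pi X\in\hp$. The restriction of $\ad(X')$ to $\h$ is nilpotent and skew-symmetric, so $X'$ commutes with $\h$. This gives the first claim. It also gives the second, because a proper subalgebra of a nilpotent algebra is smaller than its normaliser.

(b) Suppose that $Y\in\h$ has degree $1$. Then $\ad(Y)$ raises each of the degrees $2,\dots,n-1$ by exactly one. Hence the centraliser of $Y$ is $\Span(Y,X_n)$, and applying $\ad(Y)$ repeatedly to a nonzero vector of $\h\cap\g_2$ shows that $X_n\in\h$. So every vector commuting with $\h$ lies in $\h$, contrary to (a). Thus $\h\subset\g_2$, and $\hp$ contains a vector $X$ of degree $1$. If $X_{n-1},X_n\in\h$, then \eqref{E:tg} gives $\<[X,X_{n-1}],X_n\>=0$, which is false.

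(c) Identify $\g(j-1)$ with $\g_j^\perp$, which is the sum of its intersections with $\h$ and $\hp$. The quotient bracket differs from the original one by vectors of $\g_j$, and these do not contribute to \eqref{E:tg}. The image is proper by (b).

(d) Partition $\{2,\dots,m-1\}$ into the pairs $\{i,m-i\}$, the singleton $\{m-1\}$ and, for even $m$, the singleton $\{m/2\}$. There are $\lfloor m/2\rfloor$ blocks. Since $\h$ is a subalgebra and $m\notin D$, a pair can lie in $D$ only if it is a gap.
\end{proof}

Put $\q=\hp\cap\g_2$, so that $\g_2=\h\oplus\q$. We record two consequences of \eqref{E:tg}:
\begin{align}
\<[\q,\h],N\>&=0 &&\text{if $N\in\h$ is central in $\g_2$},\label{E:orth}\\
\<[X,Y],Z\>+\<[X,Z],Y\>&=0 &&\text{for all $X\in\g$ and $Y,Z\in\z(\h)$}.\label{E:cent}
\end{align}
The second holds because both terms vanish when $X\in\h$. It leads to the following criterion for splitting.

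\begin{lemma}\label{L:split}
Let $\a=\g_j$ be central in $\g_2$, and let $\h\cap\a$ have codimension one in $\a$. If $\a$ does not split, then $\z(\h)$ contains a vector whose degree $i$ satisfies $2\le i<j$ and $c_{il}=0$ for all $l\ge2$ with $i+l\ge j$.
\end{lemma}

\begin{proof}
Write $\a=(\h\cap\a)\oplus\R A$ with $A\perp\h\cap\a$, and put $Y=\pi A$. Then $Y\in\z(\h)$ by Lemma~\ref{L:basic}(a), and $Y\ne0$ because $\a$ does not split. As $Y\in\h$ is orthogonal to $\h\cap\a$, its degree $i$ is less than $j$.

Let $l\ge2$ and $i+l\ge j$, so that $[X_l,Y]\in\a$. By \eqref{E:cent}, this bracket is orthogonal to $\h\cap\a$, so it equals $sA$ for some $s\in\R$. By \eqref{E:cent} again, $0=\<sA,Y\>=s\|Y\|^2$. Hence $[X_l,Y]=0$, and so $c_{il}=0$.
\end{proof}

The next lemma is the inductive step.

\begin{lemma}\label{L:step}
Let $n\ge5$, and let $\g(n-1)$, $\g(n-2)$ and $\g(n-3)$ be half-bounded. Suppose that $\g$ has at most one gap of degree $n$, and that this gap, if present, equals $\{2,n-2\}$ precisely when $n$ is even. If $\dim\h>n/2$, then $\z(\h)$ contains a vector whose degree $i$ satisfies
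\[
2\le i\le n-3\qquad\text{and}\qquad c_{i,n-i}=c_{i+1,n-i-1}=0 .
\]
\end{lemma}

\begin{proof}
Let $j=n-1$ for odd $n$ and $j=n-2$ for even $n$. We first check that $\a=\g_j$ satisfies the hypotheses of Lemma~\ref{L:split}. Note that $\g_{n-1}$ is always central in $\g_2$.

If $X_n\in\h$, then $\g_n$ splits, so $\dim\h\le1+\lfloor(n-1)/2\rfloor$. Hence $n$ is odd, and $\h\cap\a=\R X_n$ by Lemma~\ref{L:basic}(b). If $X_n\notin\h$, then Lemma~\ref{L:basic}(d) shows that there is a gap of degree $n$, and that $D$ contains both its members and $n-1$. This is enough for odd $n$. For even $n$ the gap is $\{2,n-2\}$, so $\g_{n-2}$ is central in $\g_2$ and $n-2,n-1\in D$, as required.

If $\a$ were split, we would have $\dim\h\le\lfloor(j-1)/2\rfloor+(n-j)=\lfloor n/2\rfloor$. So Lemma~\ref{L:split} provides a vector of $\z(\h)$ of some degree $i<j$. Since $c_{2,n-2}\ne0$ for odd $n$, we have $i\le n-3$ for both parities. Therefore $c_{i,n-i}=c_{i,n-i-1}=0$, and \eqref{E:jac} gives $c_{i+1,n-i-1}=0$.
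\end{proof}

Our last lemma covers most of the algebras for which $\g_2$ has a larger centre.

\begin{lemma}\label{L:pencil}
Let $k\ge2$ and $n\in\{2k+3,2k+4\}$. Suppose that $\a=\g_{2k+1}$ is central in $\g_2$, and that $c_{il}\ne0$ whenever $2\le i<l\le2k$ and $2k+1\le i+l\le2k+3$. Then $\dim\h\le n/2$.
\end{lemma}

\begin{proof}
For each $m\in M=\{2k+1,2k+2,2k+3\}$, the set $\{2,\dots,2k\}$ consists of $k-1$ pairs $\{i,m-i\}$ with $c_{i,m-i}\ne0$ and one \emph{unpaired} index.

If $\h\cap\a$ has codimension at least two in $\a$, then $D$ omits some $m\in M$. So $|D\cap[2,2k]|\le k$, and $\dim\h\le k+(n-2k-2)=\lfloor n/2\rfloor$.

Otherwise the codimension is one, by Lemma~\ref{L:basic}(b). Suppose that $\dim\h>n/2$, and let $H$ be the image of $\h$ in the $(2k-1)$-dimensional space $U=\g_2/\a$. Then $H\ne0$, since $\dim(\h\cap\a)\le3<n/2$. Also $H\ne U$, for otherwise $\h$ would contain $[\g_2,\g_2]$, an ideal of $\g$ which contains $X_{2k+1}$ and hence $\a$. So $U=H\oplus Q$, where $Q$ is a nonzero subspace of the image of $\q$.

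Choose independent vectors $N_1,N_2\in\h\cap\a$ orthogonal to $\g_{2k+4}$ (which is zero if $n=2k+3$). For $(x,y)\in\C^2\setminus\{0\}$, extend $\lambda=x\<\cdot,N_1\>+y\<\cdot,N_2\>$ linearly to $\g\otimes\C$, and consider the skew form $\omega(X,Y)=\lambda([X,Y])$ on $U\otimes\C$. The largest $m$ with $\lambda(X_m)\ne0$ lies in $M$. If $X$ has degree $i$ and $i$ is paired with $m-i$, then $\omega(X,X_{m-i})\ne0$. So all nonzero vectors of $\ker\omega$ have the unpaired degree, and $\dim\ker\omega\le1$.

On the other hand, $\omega(H,Q)=0$ by \eqref{E:orth}. One of $H$ and $Q$ has odd dimension, so $\omega$ is degenerate on its complexification. The determinant of $\omega$ on the other is a homogeneous polynomial of positive degree in $x,y$, or is identically zero, so it vanishes at some $(x,y)\ne0$. At this point $\dim\ker\omega\ge2$, a contradiction.
\end{proof}

\section{Algebras from Table \ref{Table:1}}\label{S:table1}

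For the examples we identify $\g_2$ with $\R[t]/(t^{n-1})$ by $X_{i+2}\mapsto t^i$, so that $\ad(X_1)$ becomes multiplication by $t$. Let $P_d$ be the space of real polynomials of degree less than $d$. Suppose that $p$ is a real polynomial of degree $d$ whose roots are simple and lie on the imaginary axis. Then
\begin{equation}\label{E:ip}
\<f,g\>=\sum_{p(\zeta)=0}f(\zeta)\overline{g(\zeta)}
\end{equation}
is a real inner product on $P_d$. As $\bar\zeta=-\zeta$ for each root, the operator $f\mapsto tf\bmod p$ is skew-symmetric for it.

\begin{theorem}\label{T:m0}
The maximal dimension of a proper totally geodesic subalgebra of $\m_0(n)$ is $n-2$. In particular, $\m_0(3)$ and $\m_0(4)$ are half-bounded.
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{L:basic}(b). For equality, take $p$ as above with $d=n-2$. Let $\h=P_d$, with the inner product \eqref{E:ip}, and extend the inner product so that $\hp=\Span(X_1,p)$. Since $\g_2$ is abelian, $\h$ is a subalgebra and $[p,\h]=0$. Moreover $\pi[X_1,f]=tf\bmod p$, so \eqref{E:tg} holds.
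\end{proof}

\begin{theorem}\label{T:m2}
The algebras $\m_2(n)$ are half-bounded.
\end{theorem}

\begin{proof}
We use induction, starting from $n=3,4$. Let $n\ge5$ and suppose that $\dim\h>n/2$.

Assume first that $\h\subset\g_3$. Then $\hp$ contains vectors $Z,W$ congruent to $X_1,X_2$ modulo $\g_3$. On the abelian ideal $\g_3$ they act as $T$ and $T^2$, where $T=\ad(X_1)$. The map $\h\to\g_3/\h$ induced by $T$ has a kernel of dimension at least $2\dim\h-(n-2)>2$, so there is $Y\in\h$ with $0\ne TY\in\h$. Applying \eqref{E:tg} to $Z$ and then to $W$, we get $\|TY\|^2=-\<T^2Y,Y\>=0$, a contradiction.

So $2\in D$. As $|D|\ge3$, Lemma~\ref{L:basic}(b) shows that $D$ also meets $[3,n-2]$. A vector of degree $2$ never commutes with one whose degree lies in $[3,n-2]$, and hence $\z(\h)\subset\g_{n-1}$. By Lemma~\ref{L:basic}(a), $\g_{n-1}$ splits. The induction hypothesis now gives $\dim\h\le(n-2)/2+1=n/2$, a contradiction.
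\end{proof}

\begin{theorem}\label{T:V}
The algebras $\V_n$ are half-bounded.
\end{theorem}

\begin{proof}
This holds for $n\le4$, the case $n=2$ being trivial. There are no gaps, so for $2\le i\le n-2$ the constant $c_{i,n-i}$ vanishes only when $i=n/2$. The result follows from Lemma~\ref{L:step} by induction.
\end{proof}

\begin{theorem}\label{T:m01}
For $n=2k+1$, $k\ge3$, the maximal dimension of a proper totally geodesic subalgebra of $\m_{0,1}(n)$ is $n-4$.
\end{theorem}

\begin{proof}
If $X_n\notin\h$, then $\dim\h\le k\le n-4$ by Lemma~\ref{L:basic}(d). Suppose that $X_n\in\h$. The form $\<[X,Y],X_n\>$ is symplectic on the $(n-3)$-dimensional space $\g_2/\g_{n-1}$. The images $H$ and $Q$ of $\h$ and $\q$ span this space, and by \eqref{E:orth} they are orthogonal for the form. So they are complementary symplectic subspaces. If $Q=0$, then $\g_{n-1}$ splits and the image of $\h$ in $\m_0(n-2)$ has codimension one, contrary to Theorem~\ref{T:m0}. Hence $\dim Q\ge2$, and $\dim\h=\dim H+1\le n-4$.

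We now construct an example. On $\g_2=\R[t]/(t^{2k})$ the bracket is
\[
[f,g]=\big(\text{coefficient of $t^{2k-3}$ in }f(t)g(-t)\big)\,t^{2k-1}.
\]
Let $d=2k-4$ and $p=\prod_{l=1}^{k-2}(1+lt^2)$, and let $u$ be the even power series $p^{-1/2}$ with constant term $1$. Put
\[
\h=uP_d\oplus\R t^{2k-1},\qquad \q=\Span(up,\ utp,\ t^{2k-2}).
\]
Since $u$ is a unit, division with remainder by $p$ shows that $\g_2=\h\oplus\q$. The space $\h$ has dimension $n-4$, and it is a subalgebra because it contains $[\g_2,\g_2]$.

For $f\in P_d$ and $e\in\{0,1\}$, the series $u(t)t^ep(t)\cdot u(-t)f(-t)=t^ef(-t)$ is a polynomial of degree at most $2k-4$. Hence $[ut^ep,uf]=0$. As $t^{2k-2}$ and $t^{2k-1}$ are central in $\g_2$, it follows that $[\q,\h]=0$.

Transfer the inner product \eqref{E:ip} to $uP_d$ by $f\mapsto uf$. Extend it to $\g$ so that $t^{2k-1}\perp uP_d$ and $\hp=\R X_1\oplus\q$. Then $\pi\circ\ad(X_1)$ sends $uf$ to $u\cdot(tf\bmod p)$ and $t^{2k-1}$ to $0$. It is therefore skew-symmetric on $\h$, and \eqref{E:tg} holds.
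\end{proof}

\begin{theorem}\label{T:m023}
The algebras $\m_{0,2}(2k+2)$ and $\m_{0,3}(2k+3)$ are half-bounded.
\end{theorem}

\begin{proof}
For $\m_{0,2}(n)$, the dimension $n$ is even and there are no gaps of degree $n-1$ or $n$. One of these two degrees is missing from $D$, and in either case Lemma~\ref{L:basic}(d) gives $\dim\h\le n/2$. For $\m_{0,3}(2k+3)$, apply Lemma~\ref{L:pencil}.
\end{proof}

\section{Algebras from Table \ref{Table:2}}\label{S:table2}

\begin{theorem}\label{T:exc}
All the algebras $\g_{n,\al}$ are half-bounded.
\end{theorem}

\begin{proof}
The cases with $\al=-2$ and $n\le9$ are covered by Theorems~\ref{T:m01} and~\ref{T:m023}, so we exclude them. We use induction on $n$. Each of $\g(n-1)$, $\g(n-2)$ and $\g(n-3)$ is either some $\g_{l,\al}$ with $l<n$, or has dimension $l\le6$. In the latter case $\al\ne-2$, and dividing $X_2,X_3,\dots$ by $\al+2$ identifies the quotient with $\m_2(l)$. So all three quotients are half-bounded.

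By \eqref{E:gaps}, Lemma~\ref{L:pencil} applies to $\g_{7,-1}$, $\g_{9,1/2}$, $\g_{10,1/2}$ and $\g_{11,\al_1}$, with $k=2,3,3,4$ respectively. Of the remaining algebras, only five have a gap of degree $n$. For these, the indices $i\in[2,n-2]$ with $c_{i,n-i}=0$ are as follows:
\[
\begin{array}{c|c|c|c|c}
\g_{8,0} & \g_{10,-1} & \g_{9,-1} & \g_{11,\al_2} & \g_{11,-1/4}\\ \hline
2,4,6 & 2,5,8 & 3,6 & 3,8 & 5,6
\end{array}
\]
When there is no gap of degree $n$, the only possible such index is $n/2$. So all the remaining algebras satisfy the hypotheses of Lemma~\ref{L:step}, and consecutive indices occur only in the last column. Thus if $\dim\h>n/2$, then $\g=\g_{11,-1/4}$ and $\z(\h)$ contains a vector of degree $5$.

In that case $\h\subset\g_5$, because $c_{25}$, $c_{35}$ and $c_{45}$ are nonzero. As $\dim\h\ge6$, the space $\h\cap\g_9$ has dimension at least two, and it lies in $\z(\h)$. By Lemma~\ref{L:basic}(b), it contains a vector $Y$ of degree $9$ and a nonzero vector $N\in\g_{10}$. Since $c_{29}\ne0$, we have $[\g,Y]=[\g,Y+N]=\g_{10}$. By \eqref{E:cent}, both $Y$ and $Y+N$ are then orthogonal to $\g_{10}$. Hence $\<N,N\>=0$, a contradiction.
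\end{proof}

Theorems~\ref{T:m0} and~\ref{T:m01} give parts (a) and (b) of Theorem~\ref{T:main}, with equality. Part (c) follows from Theorems~\ref{T:Mil}, \ref{T:m2}, \ref{T:V}, \ref{T:m023} and~\ref{T:exc}, and its sharpness from Remark~\ref{R:even}.

\end{document}
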